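\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem*{thmig}{Theorem}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\CHM}{CHM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\un}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

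\begin{document}

\title[Integral motivic decompositions of quadric bundles]{Integral motivic decompositions of quadric bundles: generic and singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a motivic decomposition theorem with integer coefficients for every quadric bundle $X\to S$ such that $X$ and $S$ are smooth over a perfect field of characteristic different from $2$. The discriminant is arbitrary and the bundle need not be flat. One first removes one factor for each component of the discriminant along which the form is hyperbolic. The decompositions of what remains then correspond exactly to those of the motive of the generic fiber. As a consequence, Vishik's criterion of motivic equivalence extends to families with singular fibers. Once $2$ is inverted, the motive splits further, into Tate motives and intermediate extensions of Prym motives, and we determine all the factors.
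\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f:X\to S$ be a projective morphism between smooth varieties. How much of the relative Chow motive $h_S(X)$ can be recovered from the generic fiber $X_\eta$, and how much is contributed by the singular fibers?

With rational coefficients, the expected answer is the conjecture of Corti and Hanamura \cite{CH}: the motive should be a sum of intermediate extensions, lifting the decomposition theorem of \cite{BBD}. This is known for semismall maps \cite{dCM}, for conic bundles over surfaces \cite{NS}, and for several abelian fibrations \cite{MSY,BFIM}. Motives of quadric bundles were studied in \cite{Via,Bou}. Cavicchi, D\'eglise and Nagel \cite[Thm.~B]{CDN} established the conjecture for these bundles in characteristic $0$ in two cases: when the bundle is general in a precise sense, and when its discriminant has normal crossings.

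Rational coefficients retain very little of a quadric, namely its dimension and, in even dimension, its discriminant. The integral motive is a much finer object. Its direct factors include the Rost motives \cite{Ros}, and it is classified by the following result (\cite{Vis}; see also \cite{Kar}).

\begin{thmig}[Vishik]
Let $q,q'$ be non-degenerate quadratic forms of the same dimension over a field $F$ of characteristic $\neq2$. Their quadrics have isomorphic integral Chow motives if and only if $q$ and $q'$ have the same Witt index over every extension of $F$.
\end{thmig}

Our purpose is to carry this integral theory over to degenerating families. Fix a perfect field $k$ of characteristic $\neq 2$ and a smooth connected $k$-variety $S$. Let $q\neq0$ be a line bundle valued quadratic form on a vector bundle $E$ of rank $n\geq3$, and let $X\subset\PP(E)$ be its zero scheme. \emph{Throughout the paper, ``quadric bundle'' means such a morphism $f:X\to S$ with $X$ smooth over $k$.} We make no other assumption on the singular fibers.

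We call a component of the discriminant \emph{split} if, at its generic point, the non-degenerate part of $q$ is hyperbolic. A quadric bundle without split components is called \emph{standard}. For conic bundles over surfaces this is the classical notion. For even $n$, all quadric bundles are standard.

\begin{thmi}[see Theorem \ref{thm:main}]\label{A}
Let $X\to S$ be a quadric bundle. With integer coefficients, there is a decomposition
$$
h_S(X)\simeq M\oplus\bigoplus_{D\ \mathrm{split}}N_D
$$
with the following properties.
\begin{enumerate}
\item The motive $N_D$ is indecomposable, supported on $D$, and Tate on a dense open subset of $D$.
\item No non-zero direct factor of $M$ is supported on a proper closed subset of $S$.
\item Every direct sum decomposition of $h(X_\eta)$ extends to a decomposition of $M$, uniquely up to conjugation. A direct factor of $M$ is indecomposable if and only if its generic fiber is.
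\end{enumerate}
\end{thmi}

In terms of cycles, every complete system of orthogonal integral projectors of $X_\eta$ extends to such a system on $X\times_SX$. This applies to all the decompositions found by Rost and Vishik. The resulting factors are integral substitutes for intermediate extensions: after localization at $2$, they depend only on their generic fibers, and not on $X$ (Proposition \ref{prop:rigid}). This leads to the following classification.

\begin{thmi}[see Theorem \ref{thm:vishik}]\label{B}
For two standard quadric bundles $X,X'$ over $S$ of the same dimension, the following conditions are equivalent:
\begin{enumerate}
\item the generic fibers have isomorphic integral motives;
\item $h_S(X)\simeq h_S(X')$ with coefficients in $\ZZ_{(p)}$, for every prime $p$;
\item at every field-valued point of $S$, the two quadratic forms have the same rank and the same Witt index.
\end{enumerate}
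\end{thmi}

Over $\CC$, condition (1) therefore forces $X$ and $X'$ to have isomorphic integral cohomology groups, torsion included. Note that (1) is strictly weaker than the existence of an isomorphism $X_\eta\simeq X'_\eta$; see \cite{Izh}.

\medskip{\bf Away from the prime $2$.}
Theorem \ref{A} contrasts with the rational picture, where factors supported in high codimension do occur. Our last theorem lists them all. Write $c(s)$ for the codimension of a point $s\in S$. Let $\Sigma^+$ be the finite set of points $s$ such that $c(s)\equiv n\pmod 2$ and the discriminant has multiplicity exactly $c(s)$ at $s$.

\begin{thmi}[see Theorem \ref{thm:odd}, Corollary \ref{cor:real}]\label{C}
Let $X\to S$ be a quadric bundle. With coefficients in $\ZZ[1/2]$,
$$
h_S(X)\simeq\bigoplus_{i=0}^{n-2}\un_S(-i)[-2i]\oplus\bigoplus_{s\in\Sigma^+}P_s .
$$
The motive $P_s$ is supported on the closure of $s$ and has only scalar endomorphisms. Near $s$, it is a Tate twist of the Prym motive attached to the discriminant of the non-degenerate part of $q_s$. Over $\CC$, it realizes to a shifted intersection complex.
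\end{thmi}

In particular, the decomposition of \cite[Thm.~B]{CDN} exists without either of the two hypotheses made there, and only involves powers of $2$ as denominators. By Theorem \ref{A}, these denominators cannot be avoided.

All three theorems come from one computation. At a point of codimension $c\geq1$, the intersection form on the Chow groups of the fiber is either zero, or of rank one and given by the number $\pm2^{c-1}$. The use of intersection forms to split a motive is due to de Cataldo and Migliorini \cite{dCM}. The role of their reduction modulo a prime was brought out for sheaves by Juteau, Mautner and Williamson \cite{JMW}. Lifting projectors from an open subset by a nilpotence argument is the method of Wildeshaus \cite{Wil} and of Vishik and Zainoulline \cite{VZ}. In \cite{Wil,CDN} nilpotence comes from Kimura's finite dimensionality, which requires rational coefficients. Here it comes from Rost's nilpotence theorem.

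\bigskip\noindent\textbf{Possible developments.}
Our results concern quadric bundles only, and the conjecture of Corti and Hanamura for general morphisms remains open. We do not treat characteristic $2$ or arithmetic bases. We also do not know whether the isomorphisms of Theorem \ref{B}(2) can be replaced by a single isomorphism over $\ZZ$.

\section*{Plan of the paper}

Section 2 collects what we need about relative correspondences and about singular quadrics over a field. In Section 3 we compute the intersection forms of a quadric bundle and describe, up to a nil ideal, the correspondences which vanish on the generic fiber (Theorem \ref{thm:key}). Section 4 deduces Theorems \ref{A}, \ref{C} and \ref{B}, in this order, and gives examples.

\section*{Notations and conventions}

Fields have characteristic $\neq2$, and varieties are quasi-projective. Chow groups and motives have integer coefficients unless stated otherwise. We abbreviate $M(-i)[-2i]$ to $M\{i\}$. An ideal is \emph{nil} if each of its elements is nilpotent.

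The bundle $\PP(E)$ parametrizes lines in $E$, and $h$ is its hyperplane class. The \emph{non-degenerate part} of a quadratic form over a field is its quotient by the radical. The Witt index and, in even rank, the signed discriminant of the form are by definition those of its non-degenerate part. The discriminant in rank $0$ is trivial.

\section{Recall on relative motives and on quadrics}

\subsection{Correspondences with supports}

\begin{num}
Let $S$ be a variety over a field $K$. The category $\CHM(S)$ of \cite{CH} is the pseudo-abelian category generated by objects $h_S(Y)\{i\}$, with $Y$ smooth and equidimensional over $K$ and projective over $S$. One sets
$$
\Hom\big(h_S(Y)\{i\},h_S(Y')\{j\}\big)=\CH_{\dim Y'+j-i}(Y\times_SY'),
\qquad b\circ a=p_{13*}\delta^!(a\times b),
$$
where $\delta^!$ is the refined Gysin map \cite[Ch.~6]{Ful} for the diagonal of $Y'$. No denominators occur in this definition. We write $a^t$ for the transpose of $a$.

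Composition commutes with extension of $K$ and with restriction to open subsets of $S$. Restriction is a full functor, since one can take closures of cycles. Composition also commutes with passage to the generic fiber of a smooth morphism $S\to B$, where $B$ is smooth, for varieties $Y$ which are smooth over $B$. One sees this by factoring the diagonal of $Y$ through $Y\times_BY$.
\end{num}

\begin{num}\label{num:supports}
Let $Y$ be as above, of dimension $d$, and put $A=\End(h_S(Y))$. For $W\subset S$ closed, set
$$R_W=\CH_d(Y_W\times_WY_W).$$
The formula for composition preserves supports. It makes $R_W$ into an associative ring without unit and an $A$-bimodule, compatibly with the push-forward $R_W\to A$. By the localization sequence, the image $I_W$ of this map is the ideal of correspondences vanishing over $S\setminus W$.
\end{num}

\begin{num}\label{num:fibers}
Let $x\in S(K)$. A class $z\in\CH_i(Y_x)$ is the same thing as a morphism $h_S(x)\{d-i\}\to h_S(Y)$. Correspondences therefore act on the Chow groups of the fiber; we denote the action by $a_*$. If $z'\in\CH_{d-i}(Y_x)$, then $z'^t\circ z$ is the intersection number $\langle z,z'\rangle$ computed in $Y$. We extend this pairing by zero to the other degrees. For $u\times w\in R_x$ one has $u\times w=w\circ u^t$, so that
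\begin{equation}\label{eq:rules}
\begin{gathered}
\langle a_*z,z'\rangle=\langle z,a^t_*z'\rangle,\qquad (u\times w)_*z=\langle z,u\rangle w,\\
a\circ(u\times w)\circ b=b^t_*u\times a_*w .
\end{gathered}
\end{equation}
\end{num}

\subsection{Singular quadrics over a field}

\begin{num}\label{num:cone}
Let $q$ be a quadratic form in $n$ variables over a field $F$, of rank $r\geq 0$ and corank $\nu=n-r$. Let $Q\subset\PP^{n-1}$ be its zero scheme, and $Q_0$ the smooth quadric of its non-degenerate part. The complement of the vertex $\PP^{\nu-1}$ in $Q$ is a vector bundle of rank $\nu$ over $Q_0$.

Suppose that $q$ has the largest possible Witt index; this is always achieved over a multiquadratic extension of $F$. Then $Q_{\mathrm{red}}$ is cellular. Hence $\CH_*(Q\times Q)=\CH_*(Q)\otimes\CH_*(Q)$, and these groups do not change under extension of $F$. For $0\leq i\leq n-2$, let $\omega_i\in\CH_i(Q)$ be the class of degree $2$ cut out by $q$ on a linear subspace of dimension $i+1$. If $q=0$, this means twice the class of a linear subspace of dimension $i$. The Chow groups of $Q_0$ \cite[\S68]{EKM} give the following description of the free group $\CH_*(Q)$.
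\begin{itemize}
\item If $r$ is odd, the $\omega_i$ form a basis of $\CH_*(Q)[1/2]$.
\item If $r$ is even, the maximal linear subspaces of $Q$ have dimension
$$m=\tfrac12(n+\nu)-1.$$
Let $l$ be the class of one of them. Then $l$ and the $\omega_i$ form a basis of $\CH_*(Q)[1/2]$. For $r\geq2$ one has $\CH_m(Q)=\ZZ l\oplus\ZZ l'$ with $l+l'=\omega_m$. For $r=0$ one has $m=n-1$ and $\CH_m(Q)=\ZZ l$.
\end{itemize}
When $r$ is even, we define $\eps:\CH_*(Q)\to\ZZ$ by $\eps(l)=1$ and $\eps(\omega_i)=0$. On $\CH_m(Q)$, the form $\eps$ is congruent to the degree modulo $2$. If $q$ comes from a subfield of $F$, the automorphisms of $F$ over that subfield multiply $\eps$ by the discriminant character.
\end{num}

The next two lemmas are the forms of Springer's and Rost's theorems that we will use. In both, $q$ is arbitrary.

\begin{lm}\label{lm:springer}
If $Q$ carries an $i$-cycle of odd degree, then it contains a linear subspace of dimension $i$ defined over $F$.
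\end{lm}
\begin{proof}
Let $w$ be the Witt index and $q_{\mathrm{an}}$ the anisotropic part of $q$. If there is no such subspace, then $i\geq\nu+w$. Over $F(u_1,\dots,u_w)$, the form $q$ contains the anisotropic subform $q_{\mathrm{an}}\perp\langle u_1,\dots,u_w\rangle$, of codimension $\nu+w$. Intersect the cycle with the corresponding linear subspace, and then with $i-\nu-w$ hyperplanes. We get a zero-cycle of odd degree on an anisotropic quadric, which contradicts Springer's theorem \cite[Cor.~18.5]{EKM}.
\end{proof}

\begin{lm}\label{lm:rost}
There exist a smooth projective $F$-scheme $Y$ and a morphism $\iota:Y\to Q$ such that:
\begin{enumerate}
\item the map $(\iota\times\iota)_*:\CH_*(Y\times Y)\to\CH_*(Q\times Q)$ is onto;
\item every endomorphism of $h(Y)$ which vanishes over $\bar F$ is nilpotent.
\end{enumerate}
\end{lm}
\begin{proof}
Let $\tilde Q$ be the $\PP^\nu$-bundle over $Q_0$ whose fiber over a point is the span of that point and the vertex. Take $Y=\PP^{\nu-1}\sqcup\tilde Q$. Every field-valued point of $Q\times Q$ lifts to $Y\times Y$, which gives (1).

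If $r\leq2$, the Chow groups of $Y\times Y$ are torsion free and (2) is clear. Assume $r\geq3$. Rost's nilpotence theorem, in the form of \cite[Thm.~8.2]{CGM}, states that (2) holds for the motive of any projective homogeneous variety. It applies to $h(\tilde Q)\simeq h(Q_0\times\PP^\nu)$. Let $B=\End(h(Y))$, let $J\subset B$ be the kernel of extension to $\bar F$, and let $e$ be the projector onto $h(\PP^{\nu-1})$. Then $eJe=0$, so the two-sided ideals $BeJ$ and $JeB$ have square zero. Modulo their sum, any $a\in J$ is equal to $(1-e)a(1-e)$, which is nilpotent.
\end{proof}

\section{Correspondences on a quadric bundle}

From now on $f:X\to S$ is a quadric bundle in the sense of the introduction. We use the notation $A$, $R_W$, $I_W$ of \ref{num:supports} with $Y=X$. For $s\in S$, we denote by $c(s)$ its codimension and by $\nu(s)$ the corank of $q_s$. If the rank of $q_s$ is even, we put $m(s)=\frac12(n+\nu(s))-1$.

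\subsection{Local structure}

\begin{lm}\label{lm:corank}
For every $s\in S$ one has $\nu(s)\leq c(s)$. Moreover, $\nu(s)$ is the multiplicity at $s$ of the discriminant $\Delta=\{\det q=0\}$.
\end{lm}
In particular, $X_\eta$ is smooth and $\Delta$ is a reduced divisor.
\begin{proof}
Let $t_1,\dots,t_c$ be a regular system of parameters of $\cO_{S,s}$. Splitting off a non-degenerate summand of maximal rank, we can write
\begin{equation}\label{eq:local}
q=q_0(x)+\sum_{i=1}^ct_iq_i(y),\qquad y=(y_1,\dots,y_\nu),
\end{equation}
with $q_0$ non-degenerate over $\cO_{S,s}$. The reductions $\bar q_i$ have no common zero on the vertex $\PP^{\nu-1}_{\kappa(s)}$. Indeed, at such a zero the local equation of $X$ would lie in the square of the maximal ideal. Hence $c\geq\nu$.

For the second claim, we must show that some linear combination of the $\bar q_i$ over $\overline{\kappa(s)}$ is non-degenerate. Choose a combination $g$ of maximal rank and a complement $H$ to its radical. Suppose that $y\neq0$ lies in the radical. The determinant of $g+\tau\bar q_i$ on $H\oplus\langle y\rangle$ is $\tau\,\bar q_i(y)\det(g|_H)$ modulo $\tau^2$, and it vanishes by maximality. So $y$ is a common zero of the $\bar q_i$, a contradiction.
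\end{proof}

\begin{df}
A point $s\neq\eta$ is \emph{critical} if $q_s$ has even rank and $\nu(s)=c(s)$. It is \emph{split} if moreover $c(s)=1$ and the non-degenerate part of $q_s$ is hyperbolic. We denote by $\Sigma$ the set of critical points.
\end{df}

By Lemma \ref{lm:corank}, a critical point of codimension $c$ is a generic point of the closed set $\{\nu\geq c\}$. Thus $\Sigma$ is finite. The set $\Sigma^+$ of the introduction is $\Sigma$ if $n$ is odd, and $\Sigma\cup\{\eta\}$ if $n$ is even.

\begin{num}\label{num:slice}\textit{Transversal slices}.
Fix $s\in S$, of codimension $c$. As $k$ is perfect, we can complete the $t_i$ of \eqref{eq:local} to \'etale coordinates $(u_1,\dots,u_e,t_1,\dots,t_c)$ near $s$. The morphism $u\circ f:X\to\Aff^e$ is smooth along $X_s$. Outside the vertex this holds because $f$ is smooth there. On the vertex it holds because the derivatives $\partial q/\partial t_i=\bar q_i$ have no common zero. Since $f$ is proper, $u\circ f$ becomes smooth after shrinking $S$ around $s$.

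Pass to the generic fiber over $\Aff^e$. We get a quadric bundle over a smooth variety of dimension $c$ over $K=k(u_1,\dots,u_e)$, whose total space is smooth of dimension $n-2+c$. The point $s$ is now closed, with residue field separable over $K$. By \ref{num:supports},
$$R_s=\CH_{n-2+c}(X_s\times_{\kappa(s)}X_s)$$
is a ring and an $A$-bimodule. If $s$ is a generic point of a closed set $W\subset S$, restriction is a surjective morphism of rings and of bimodules
\begin{equation}\label{eq:res}
R_W\longrightarrow R_s .
\end{equation}
Every element of its kernel comes from $R_{W'}$, for some closed $W'\subset W$ with $s\notin W'$.

Finally, extend scalars to $\bar K$ and choose a point $x$ above $s$. We write $Q$ for the fiber at $x$, which is a geometric fiber of $f$ over $s$, and $\bar R_s=\CH_{n-2+c}(Q\times Q)$. By \ref{num:fibers}, the group $\CH_*(Q)$ carries an intersection pairing and compatible actions of $A$, $R_s$ and $\bar R_s$. These choices are fixed once and for all, for each $s$.
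\end{num}

\subsection{Intersection forms}

\begin{prop}\label{prop:form}
Let $s\neq\eta$. The intersection pairing on $\CH_*(Q)$ is zero unless $s$ is critical. If $s$ is critical, then with $c=c(s)$ and $m=m(s)$,
$$\langle z,z'\rangle=(-1)^m\,2^{c-1}\,\eps(z)\,\eps(z').$$
\end{prop}
\begin{proof}
We work in the slice over $\bar K$. The class $\omega_i$ is the product of $h^{n-2-i}$ with the refined pullback of $[x]$. Let $z$ be a cycle on $Q$ of complementary dimension. By the projection formula, $\langle\omega_i,z\rangle$ is the intersection number of $[x]$ with $f_*(h^{n-2-i}\cap z)$. The latter class lies in $\CH_c(x)=0$. So the $\omega_i$ belong to the kernel of the pairing.

By \ref{num:cone}, the pairing is then zero if the rank $r$ is odd, and equal to $\langle l,l\rangle\,\eps\otimes\eps$ if $r$ is even. For dimension reasons, $\langle l,l\rangle=0$ unless $2m=n-2+c$, that is, unless $\nu=c$.

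Assume $\nu=c$, and represent $l$ by a linear subspace $\PP^m\subset Q$. Its normal bundle $N$ in the total space fits into an exact sequence
$$0\to N\to\cO(1)^{\oplus r/2}\oplus\cO^{\oplus c}\to\cO(2)\to0 .$$
Thus $\langle l,l\rangle=\deg c_m(N)$ is the coefficient of $h^m$ in $(1+h)^{r/2}/(1+2h)$. Since $m-r/2=c-1\geq0$, this coefficient is
$$\sum_{j=0}^{r/2}\binom{r/2}{j}(-2)^{m-j}=(-2)^m\,2^{-r/2}=(-1)^m\,2^{c-1}.$$
\end{proof}

\begin{num}\label{num:chi}
Let $s$ be critical. By Proposition \ref{prop:form}, $\ker\eps$ is the kernel of the pairing. It is stable under $A$ by \eqref{eq:rules}. We obtain a ring homomorphism
$$\chi_s:A\to\ZZ,\qquad \eps(a_*z)=\chi_s(a)\,\eps(z).$$
It satisfies $\chi_s(a^t)=\chi_s(a)$, and it vanishes on $I_W$ if $s\notin W$. The same formula defines $\chi_s$ on $R_s$. If $\psi\in R_s$ has image $\bar\psi\in\bar R_s$, then \eqref{eq:rules} gives
\begin{equation}\label{eq:chi}
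\chi_s(\psi)=(-1)^m\,2^{c-1}\,(\eps\otimes\eps)(\bar\psi).
\end{equation}
\end{num}

\begin{lm}\label{lm:values}
Let $s$ be critical. Then $\chi_s(R_s)=2^j\ZZ$ for some $j\geq0$, and $j=0$ if and only if $s$ is split.
\end{lm}
\begin{proof}
Let $L/\kappa(s)$ be a multiquadratic extension over which $l$ is defined, and let $\psi$ be the norm of $l\times l$. Then $(\eps\otimes\eps)(\bar\psi)=[L:\kappa(s)]$. This proves the first claim. If $s$ is split, we can take $L=\kappa(s)$, and $\chi_s(\psi)=\pm1$.

Conversely, suppose that $\chi_s(\psi)$ is odd for some $\psi\in R_s$. By \eqref{eq:chi}, $c=1$ and $(\eps\otimes\eps)(\bar\psi)$ is odd. The latter number is congruent modulo $2$ to the degree of the $m$-cycle $p_{1*}(p_2^*h^m\cap\psi)$ on $X_s$. By Lemma \ref{lm:springer}, $X_s$ contains a linear subspace of dimension $m$ defined over $\kappa(s)$. So $s$ is split.
\end{proof}

\begin{lm}\label{lm:nil}
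Let $s\neq\eta$ and $\psi\in R_s$. If $s$ is critical, assume that $\chi_s(\psi)=0$. Then $\psi$ is nilpotent in $R_s$.
\end{lm}
\begin{proof}
We first check that $\bar\psi^3=0$. If $s$ is not critical, the product of $\bar R_s$ is zero by \eqref{eq:rules} and Proposition \ref{prop:form}. If $s$ is critical, put $u=(1\otimes\eps)\bar\psi$ and $w=(\eps\otimes1)\bar\psi$. Then $\bar\psi^2=(-1)^m2^{c-1}\,u\times w$ and $\bar\psi_*w=\chi_s(\psi)w=0$, whence the claim.

Now take $\iota:Y\to X_s$ as in Lemma \ref{lm:rost}. The scheme $Y$ is smooth over $K$, so it has a motive over the slice. Its self-correspondences there are the usual ones over $\kappa(s)$. The composite $Y\to X$ defines correspondences $\iota^*$ and $\iota_*$. Write
$$\psi=(\iota\times\iota)_*\tilde\psi=\iota_*\circ\tilde\psi\circ\iota^*,\qquad\tilde\psi\in\CH_{n-2+c}(Y\times_{\kappa(s)}Y).$$
Then $\theta=\iota^*\circ\iota_*\circ\tilde\psi$ is an endomorphism of $h(Y)$, and $\theta^4=\iota^*\circ\psi^3\circ\iota_*\circ\tilde\psi$ vanishes over $\overline{\kappa(s)}$. By Lemma \ref{lm:rost}, $\theta$ is nilpotent. We conclude with the identity $\psi^{j+1}=(\iota\times\iota)_*(\tilde\psi\circ\theta^j)$, which holds in $R_s$ because all its terms are supported over $s$.
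\end{proof}

\subsection{Correspondences vanishing on the generic fiber}

Let $I$ be the kernel of the surjection $A\to\End(h(X_\eta))$. It is the union of the $I_W$ for $W\neq S$. Put $\chi=(\chi_s)_{s\in\Sigma}:A\to\ZZ^\Sigma$.

\begin{thm}\label{thm:key}
\begin{enumerate}
\item The ideal $\cN=I\cap\ker\chi$ is nil.
\item For every closed $W\neq S$, the group $\chi(I_W)$ has finite $2$-power index in $\ZZ^{\Sigma\cap W}$. The same is true for $\chi(I)$ in $\ZZ^\Sigma$.
\item Let $e\in I$ be an idempotent with $\chi_s(e)=0$ for every split point $s$. Then $e=0$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $a\in\cN$. Choose $W\neq S$ minimal among the closed sets such that $I_W$ contains a power of $a$, and lift that power to $\psi\in R_W$. Suppose $W\neq\emptyset$, and let $s$ be one of its generic points. By Lemma \ref{lm:nil}, some power of $\psi$ lies in the kernel of \eqref{eq:res}. This contradicts the minimality of $W$.

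(2) For $s\in\Sigma\cap W$, Lemma \ref{lm:values} and the surjectivity of \eqref{eq:res} give $a_s\in I_{\overline{\{s\}}}$ such that $\chi_s(a_s)$ is a power of $2$. One has $\chi_t(a_s)=0$ unless $t\in\overline{\{s\}}$. Ordering the points by codimension, the matrix $(\chi_t(a_s))$ is triangular, and its determinant is a power of $2$.

(3) Suppose $e\neq0$. Choose $W\neq S$ minimal with $e\in I_W$, and let $s$ be a generic point of $W$. As $e$ is equal to all its powers, the argument of (1) shows that $s$ is critical and $\chi_s(e)\neq0$. Then $1=\chi_s(e)\in\chi_s(R_s)$. By Lemma \ref{lm:values}, $s$ is split, contrary to the assumption.
\end{proof}

\begin{cor}\label{cor:lift}
Let $J$ be $I$, or $I_W$ with $W\neq S$. Let $e\in A$ be an idempotent, and let $a\in eAe$ satisfy $a^2-a\in J$. Then there is an idempotent $p\in eAe$ such that $p-a\in J$ and $\chi(p)\equiv\chi(a)\pmod 2$.
\end{cor}
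\begin{proof}
Let $\phi(T)=3T^2-2T^3$. In $\ZZ[T]$, the polynomial $T^2-T$ divides $\phi-T$, and its square divides $\phi^2-\phi$. Replacing $a$ by $\phi(a)$ therefore changes neither $a$ modulo $J$ nor $\chi(a)$ modulo $2$. Let $\delta\in\{0,1\}^\Sigma$ be congruent to $\chi(a)$ modulo $2$. Under iteration of $\phi$, the vector $\chi(a)$ tends to $\delta$ in the $2$-adic topology.

The coordinate of $\chi(a)-\delta$ at $s$ is zero if $\chi_s(e)=0$. When $J=I_W$, it is also zero if $s\notin W$. By Theorem \ref{thm:key}(2), after enough iterations there is $b\in J$ with $\chi(ebe)=\chi(a)-\delta$. Replace $a$ by $a-ebe$. Now $a^2-a$ belongs to $\cN$, so it is nilpotent. Finitely many further iterations of $\phi$ turn $a$ into an idempotent.
\end{proof}

\section{Motivic decompositions of quadric bundles}

\subsection{The integral decomposition}

\begin{thm}\label{thm:main}
There is a decomposition $h_S(X)=M\oplus\bigoplus_DN_D$, where $D$ runs over the split components of $\Delta$, with the following properties.
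\begin{enumerate}
\item The motive $N_D$ is indecomposable and vanishes over $S\setminus D$. Over some open $U$ meeting $D$, it is isomorphic to $h_U(D\cap U)\{\frac{n-1}2\}$.
\item A direct factor of $M$ whose generic fiber is zero is itself zero.
\item Every complete system of orthogonal idempotents of $h(X_\eta)=M_\eta$ lifts to such a system on $M$. Two lifts are conjugate under an automorphism of $M$ which is the identity on $M_\eta$.
\item A direct factor $P$ of $M$ is indecomposable if and only if $P_\eta$ is.
\end{enumerate}
\end{thm}
\begin{proof}
We construct orthogonal idempotents $e_D\in I_D$ one at a time. Let $s$ be the generic point of $D$, and let $e$ be the complement of the sum of the idempotents already constructed. Then $\chi_s(e)=1$. By Lemma \ref{lm:values} there is $a\in I_D$ with $\chi_s(a)=1$. Applying Corollary \ref{cor:lift} to $eae$ and $J=I_D$, we get an idempotent $e_D\in eI_De$ with $\chi_s(e_D)=1$. Let $N_D$ be its image, and let $M$ be the image of $e_M=1-\sum_De_D$.

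Since $\chi_s(e_M)=0$ for all split $s$, assertion (2) follows from Theorem \ref{thm:key}(3). If $e_D$ is a sum of two orthogonal idempotents, one of them is killed by $\chi_s$ for all split $s$, and so is zero. Thus $N_D$ is indecomposable.

To finish (1), choose an open $U$ whose only critical point is the generic point $s$ of $D$. We can assume that $D\cap U$ is smooth, and that a maximal linear subspace of $X_s$ spreads out over it. This family defines $\lambda:h_U(D\cap U)\{m\}\to h_U(X_U)$, where $m=\frac{n-1}2$. By Proposition \ref{prop:form}, $\lambda^t\lambda=(-1)^m$. The idempotents $(-1)^m\lambda\lambda^t$ and $e_D|_U$ are congruent modulo the nil ideal $\cN$ of $X_U$. They are therefore conjugate.

Next we claim that
\begin{equation}\label{eq:even}
\chi(e_MIe_M)\subset2\ZZ^\Sigma .
\end{equation}
Indeed, for $a\in e_MIe_M$, Corollary \ref{cor:lift} gives an idempotent $p\in e_MIe_M$ with $\chi(p)\equiv\chi(a)\pmod2$. By (2), $p=0$.

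By Corollary \ref{cor:lift} with $J=I$, for every direct factor $P$ of $M$, the idempotents of $P_\eta$ lift to $P$. Together with (2), this gives (4), and by induction it gives the existence statement in (3). Let $(p_i)$ and $(p_i')$ be two lifts of the same system. The integers $\chi_s(p_i-p_i')$ lie in $\{0,\pm1\}$, and they are even by \eqref{eq:even}. So $p_i-p'_i\in\cN$. Then $g=\sum_ip_i'p_i$ is congruent to $e_M$ modulo $\cN$. Hence it is an automorphism of $M$, and $gp_i=p_i'g$.
\end{proof}

The factors of $M$ are independent of $X$ in the following sense.

\begin{prop}\label{prop:rigid}
Let $X'\to S$ be a second quadric bundle, of any dimension, and let $M'$ be the motive attached to it by Theorem \ref{thm:main}. Let $P$ and $P'$ be direct factors of $M$ and $M'$. Every isomorphism $P_\eta\simeq P'_\eta\{j\}$ extends to a morphism $P\to P'\{j\}$, and every such extension is invertible with coefficients in $\ZZ_{(2)}$.
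\end{prop}
\begin{proof}
Extensions exist by taking closures. Let $g$ and $g'$ extend the isomorphism and its inverse. Then $g'g=1+a$, where $a\in\End(P)$ vanishes on the generic fiber. The element $a\prod_{s\in\Sigma}(a-\chi_s(a))$ lies in $\cN$, so it is nilpotent. By \eqref{eq:even}, $a$ is thus annihilated by a polynomial $F\in\ZZ[T]$ such that $F(-1)$ is odd. Hence $1+a$ is invertible over $\ZZ_{(2)}$. The same argument applies to $gg'$.
\end{proof}

\begin{cor}\label{cor:witt}
Let $X$ and $X'$ be standard, with forms $q$ and $q'$. Suppose that $q_\eta$ is similar to the sum of $q'_\eta$ and $w$ hyperbolic planes. Then, with coefficients in $\ZZ_{(2)}$,
$$h_S(X)\simeq h_S(X')\{w\}\oplus\bigoplus_{i=0}^{w-1}\big(\un_S\{i\}\oplus\un_S\{n-2-i\}\big).$$
\end{cor}
\begin{proof}
Over $\eta$, this is Rost's decomposition of an isotropic quadric \cite[Prop.~2]{Ros}. Lift it by Theorem \ref{thm:main}. Proposition \ref{prop:rigid} identifies the first factor. Let $P$ be a lift of $\un\{i\}$, and extend the generic isomorphisms to $\un_S\{i\}\to P\to\un_S\{i\}$. The composite is the identity, because $\End(\un_S)=\ZZ$. The complement of $\un_S\{i\}$ in $P$ is zero by Theorem \ref{thm:main}(2).
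\end{proof}

Kuznetsov's hyperbolic equivalence \cite{Kuz} gives formulas of this shape in the Grothendieck ring of varieties. It requires isotropic subbundles over the whole base, whereas the hypothesis above only involves the generic point.

\begin{ex}
\begin{enumerate}[wide,labelindent=0pt]
\item Let $\varphi$ be an anisotropic Pfister form over $k$ of dimension at least $4$. The form $\varphi\perp\langle t\rangle$ defines a standard quadric bundle over $\Aff^1$. The motive of its generic fiber contains the Rost motive of $\varphi\otimes\langle1,t\rangle$ as a direct factor \cite{Ros}. By Theorem \ref{thm:main}, this Rost motive extends across the singular fiber to an indecomposable integral motive over $\Aff^1$.
\item Let $X\to S$ be a standard conic bundle with $\Delta\neq\emptyset$, over a base of any dimension. Its generic conic is anisotropic, even over the completion at a component of $\Delta$. The motive of this conic is therefore indecomposable, and so is $h_S(X)$. In particular, no part of the Nagel--Saito decomposition \cite{NS} exists over $\ZZ$.
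\end{enumerate}
\end{ex}

\subsection{Corti--Hanamura decomposition away from $2$}

Here coefficients are in $\Lambda=\ZZ[1/2]$. We keep the notation $A$, $R_s$, $I_W$ for the corresponding $\Lambda$-modules.

\begin{num}\label{num:V}
Let $T=\bigoplus_{i=0}^{n-2}\un_S\{i\}$. The classes $h^i$ define a morphism $\alpha:T\to h_S(X)$, with transpose $\alpha^t:h_S(X)\to T$. The entries of $\alpha^t\alpha$ are the classes $f_*(h^{n-2+i-j})\in\CH^{i-j}(S)$. This matrix is triangular with diagonal entries $2$, so it is invertible. Put
$$v=1-\alpha(\alpha^t\alpha)^{-1}\alpha^t .$$
Then $v=v^t=v^2$, and $h_S(X)=T\oplus V$, where $V$ is the image of $v$.

Fix $s\in S$ and use the notation of \ref{num:slice}. The kernel of $v_*$ on $\CH_*(Q)$ is the image of $\alpha_*$, which is the span of the $\omega_i$. So $v_*=0$ if $q_s$ has odd rank. If the rank is even, the image of $v_*$ is free on $\pi=v_*l$, and $\eps(\pi)=1$. For $s\in\Sigma^+$ we have
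\begin{equation}\label{eq:pi}
\langle\pi,\pi\rangle=(-1)^{m(s)}2^{c(s)-1}\in\Lambda^\times .
\end{equation}
For $s\neq\eta$ this is Proposition \ref{prop:form}. For $s=\eta$ one has $\pi=\frac12(l-l')$, and it is the usual formula on a smooth quadric. For $s\in\Sigma$, the ring $\End(V)$ acts on $\pi$ through $\chi_s$. If $n$ is even, we define $\chi_\eta$ on $\End(V)$ by the same rule.
\end{num}

\begin{num}
Let $s\in\Sigma^+$, with closure $Z$. For a small open neighborhood $U$ of $s$, the variety $Z\cap U$ is smooth, and the discriminant of $q_s$ defines an \'etale double cover $\tilde Z\to Z\cap U$, possibly trivial. Let $\sigma$ be its involution. The \emph{Prym motive} $\mathrm{Pr}_s$ is the image of $\frac12(1-\sigma)$ on $h_U(\tilde Z)$.
\end{num}

\begin{thm}\label{thm:odd}
The characters $\chi_s$ define a ring isomorphism $\End(V)\simeq\Lambda^{\Sigma^+}$. Let $V=\bigoplus_{s\in\Sigma^+}P_s$ be the corresponding decomposition. Then:
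\begin{enumerate}
\item $\End(P_s)=\Lambda$, and $P_s$ vanishes outside the closure of $s$;
\item $P_s\simeq\mathrm{Pr}_s\{m(s)\}$ over a neighborhood of $s$.
\end{enumerate}
These properties determine $P_s$ up to isomorphism.
\end{thm}
\begin{proof}
For every $s\in S$, the map $R_s\to\bar R_s$ is injective. This follows from \ref{num:cone} and a transfer argument, since $2$ is invertible. By \eqref{eq:rules} and \ref{num:V}, the module $v\bar R_sv$ is free on $\pi\times\pi$ if $s\in\Sigma^+$, and is zero otherwise. In the first case $\chi_s(\pi\times\pi)=\langle\pi,\pi\rangle\neq0$.

Let $a\in\End(V)$ be killed by all the $\chi_s$. Choose a minimal closed set $W\subset S$ with $a\in I_W$, and lift $a$ to an element of $vR_Wv$. By the preceding paragraph, this lift vanishes in $R_s$ for every generic point $s$ of $W$. Minimality forces $W=\emptyset$, so $a=0$. Surjectivity follows from Theorem \ref{thm:key}(2), together with $\chi_s(v)=1$ for $s\in\Sigma^+$. That theorem also shows that the idempotent $e_s$ of $P_s$ lies in $I_{\overline{\{s\}}}$. This proves (1).

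The Galois group of $\kappa(s)$ acts on $\pi$ through the discriminant character. By descent along a multiquadratic extension, the pair $(\pi,-\pi)$ comes from a cycle on $X_s\times_Z\tilde Z$. Spreading it out and composing with $v$, we get a morphism $\lambda:h_U(\tilde Z)\{m(s)\}\to V|_U$ with
$$\lambda^t\lambda=\langle\pi,\pi\rangle(1-\sigma).$$
By \eqref{eq:pi}, $\mathrm{Pr}_s\{m(s)\}$ is a direct factor of $V|_U$, supported on $Z$. Shrink $U$ so that $s$ is the only point of $\Sigma^+$ in $Z\cap U$. By the first part applied over $U$, the only non-zero idempotent of $V|_U$ supported on $Z$ is $e_s$. This proves (2).

Finally, let $P'$ be another motive satisfying (1) and (2). An isomorphism $P_s|_U\simeq P'|_U$ and its inverse extend to $S$. Both composites are scalars which restrict to $1$, so the extensions are mutually inverse.
\end{proof}

Thus $P_s$ is a \emph{fair} extension of a twisted Prym motive, in the terminology of \cite{CDN}. Let us check that it has the expected realization. For $k=\CC$ and a coefficient field $\Bbbk$, the cycle class in Borel--Moore homology defines as in \cite{CH} a functor $\rho$ with $\rho(h_S(X))=Rf_*\Bbbk$. It takes transposition to Verdier duality.

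\begin{cor}\label{cor:real}
Let $k=\CC$ and $\operatorname{char}\Bbbk\neq2$. Then $\rho(P_s)[\dim X]$ is the intersection complex on $\overline{\{s\}}$ of the rank one local system defined by the discriminant of $q_s$. In particular, the decomposition theorem holds for $Rf_*\Bbbk$, and it lifts to Chow motives.
\end{cor}
\begin{proof}
Transposition preserves supports, so it fixes $e_s$. Hence the complex $\rho(P_s)[\dim X]$ is self-dual. By Theorem \ref{thm:odd}(2), on a dense open subset of $Z=\overline{\{s\}}$ it is the stated local system, placed in degree $-\dim Z$. By \cite[Cor.~1.4.24]{BBD}, it remains to see that, at a general point of any irreducible closed $Z'\subsetneq Z$, its stalk lies in degrees $<-\dim Z'$.

Let $t$ be the generic point of $Z'$. By proper base change and \ref{num:cone}, the stalk of $\rho(V)[\dim X]$ is zero if $q_t$ has odd rank. Otherwise it has dimension one and lies in degree
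$$2m(t)-\dim X=\nu(t)-\dim S\leq-\dim Z' .$$
Equality holds only if $t$ is critical. In that case the stalk belongs to $\rho(P_t)$, and not to $\rho(P_s)$.
\end{proof}

We can also locate the non-trivial Prym motives inside the integral decomposition.

\begin{prop}
Let $s$ be a critical point such that $q_s$ has non-trivial discriminant, and put $m=m(s)$. For an integral direct factor $P$ of $h_S(X)$, the following are equivalent:
\begin{enumerate}
\item $P_s$ is a direct factor of $P\otimes\Lambda$;
\item the geometric generic fiber of $P$ contains $\un\{n-2-m\}$;
\item the geometric generic fiber of $P$ contains $\un\{m\}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $p$ be the projector of $P$. As $e_spe_s=\chi_s(p)e_s$, condition (1) means that $\chi_s(p)=1$. The Galois group of $\kappa(s)$ exchanges $l$ and $l'$ and commutes with $p_*$. So $p_*$ is an integral idempotent of $\ZZ l\oplus\ZZ l'$ which commutes with the exchange. It is then $0$ or $1$, and $p_*\omega_m=\chi_s(p)\,\omega_m$.

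Now $p_*\omega_m$ is the restriction to the fiber of the class $p_*(h^{n-2-m})$ on $X$. Its degree is therefore the same on the generic fiber. Since $m>\frac n2-1$, the group $\CH_m(X_{\bar\eta})$ has rank one, and we conclude that $p$ acts on it by $\chi_s(p)$. This shows that (1) is equivalent to (2). Applying the argument to $p^t$ shows that (1) is equivalent to (3).
\end{proof}

\begin{ex}
We make Theorem \ref{thm:odd} explicit in the two situations of \cite[Thm.~B]{CDN}.
\begin{enumerate}[wide,labelindent=0pt]
\item Suppose that each locus $\{\nu\geq i\}$ is empty or has the expected codimension $\binom{i+1}2$. Then $\Sigma^+=\{\eta\}$ if $n$ is even. If $n$ is odd, $\Sigma^+$ consists of the generic points of $\Delta$. The deeper strata contribute no factor.
\item Suppose that $\Delta$ has simple normal crossings. By Lemma \ref{lm:corank}, each connected stratum of codimension $c\equiv n\pmod2$ contributes exactly one factor, and the other strata contribute none. This covers the diagonal bundles $\sum_j\lambda_jx_j^2=0$, with $\lambda_j$ general linear forms, which are discussed at the end of \cite{CDN}. It determines the part supported in codimension $\geq2$, which is left unspecified there.
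\end{enumerate}
\end{ex}

\subsection{Motivic equivalence in families}

\begin{thm}\label{thm:vishik}
Let $X,X'$ be standard quadric bundles over $S$, defined by forms $q,q'$ in $n$ variables. The following conditions are equivalent:
\begin{enumerate}
\item $h(X_\eta)\simeq h(X'_\eta)$ with coefficients in $\ZZ$;
\item $h_S(X)\simeq h_S(X')$ with coefficients in $\ZZ_{(2)}$;
\item for every field $F/k$ and every $x\in S(F)$, the forms $q_x$ and $q'_x$ have the same rank and the same Witt index.
\end{enumerate}
If they hold, then $h_S(X)\simeq h_S(X')$ with coefficients in $\ZZ[1/2]$ as well.
\end{thm}
\begin{proof}
Proposition \ref{prop:rigid} shows that (1) implies (2). Vishik's theorem, recalled in the introduction, shows that (3) implies (1).

Assume (2). Extending scalars to $F$ and using \ref{num:fibers}, we get isomorphisms
\begin{equation}\label{eq:fibiso}
\CH_i(X_x)\otimes\ZZ_{(2)}\simeq\CH_i(X'_x)\otimes\ZZ_{(2)},
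\end{equation}
which are natural in $(F,x)$. By \ref{num:cone}, the total Chow group of the geometric fiber $X_{\bar x}$ has rank $n-1$ or $n$, according as $q_x$ has odd or even rank. In the even case, the determinant of the Galois action on it is the discriminant character. So the ranks of $q_x$ and $q'_x$ have the same parity, and when they are even, the discriminants agree.

It follows that the reduced divisors $\Delta$ and $\Delta'$ are equal. Indeed, if $n$ is odd, a point of codimension one lies on $\Delta$ exactly when the rank of $q$ there is even. If $n$ is even, it lies on $\Delta$ exactly when the discriminant extension of $q_\eta$ ramifies there. By Lemma \ref{lm:corank}, $q_x$ and $q_x'$ have the same rank for every $x$.

Let $i$ be such that $X_{\bar x}$, and hence $X'_{\bar x}$, contains a linear subspace of dimension $i$. By \ref{num:cone} and Lemma \ref{lm:springer}, $X_x$ contains such a subspace over $F$ if and only if
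$$\CH_i(X_x)\otimes\ZZ_{(2)}\to\CH_i(X_{\bar x})\otimes\ZZ_{(2)}$$
is onto. By \eqref{eq:fibiso}, this condition is the same for $X$ and $X'$. So the Witt indices agree, and (3) holds.

Finally, we have seen that $X$ and $X'$ have the same set $\Sigma^+$ and the same Prym motives. The last assertion follows from Theorem \ref{thm:odd}.
\end{proof}

\begin{cor}
Under the equivalent conditions of Theorem \ref{thm:vishik}, one has $\CH^i(X)\otimes\ZZ_{(p)}\simeq\CH^i(X')\otimes\ZZ_{(p)}$ for all $i$ and all primes $p$. If $k=\CC$, then $H^i(X,\ZZ)\simeq H^i(X',\ZZ)$ for all $i$.
\end{cor}
\begin{proof}
Chow groups and singular cohomology are additive functors on $\CHM(S)$. A finitely generated abelian group is determined by its localizations at all primes.
\end{proof}

\end{document}
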